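# A short proof that the stable hereditary graph classes are those with low shrubdepth colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunfeld, Nešetřil, Ossona de Mendez and Siebertz proved that a hereditary graph class is stable if and only if it has quasibounded-size bounded shrubdepth decompositions. We give a short proof of both directions from classical facts. It does not use the Flipper game, neighbourhood complexity, Welzl orders, Haussler's packing lemma or induced subdivisions. The Braunfeld–Laskowski theorem that stable hereditary graph classes are monadically stable is proved along the way.

## 1. Introduction

We write $n^{o(1)}$ for a nondecreasing bound $f(n)$ that is $O_\varepsilon(n^\varepsilon)$ for every $\varepsilon>0$. The other terms are defined in §2.

**Theorem 1.** *For a hereditary class $\mathscr C$ of finite graphs, the following are equivalent.*

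1. *$\mathscr C$ is stable.*
2. *$\mathscr C$ is monadically stable.*
3. *For every $p$ there is a class $\mathscr D_p$ of bounded shrubdepth such that every $n$-vertex graph in $\mathscr C$ has a vertex colouring with $n^{o(1)}$ colours in which any $p$ or fewer colour classes induce a graph in $\mathscr D_p$.*

The equivalence 1⇔3 is the main theorem of Braunfeld, Nešetřil, Ossona de Mendez and Siebertz [4]. The equivalence 1⇔2 is due to Braunfeld and Laskowski [3].

### Previous proofs

The proof of 2⇒3 in [4] encodes each graph in a sparse "quasi-bush" and takes a low treedepth colouring of it. The encoding uses the Flipper game theorem [12] and the neighbourhood covers of [7]. Those covers rest on Welzl orders and on the theorem that monadically stable classes have almost linear neighbourhood complexity [7]. The implication 1⇒2 is quoted from [3]. The proof of 3⇒1 uses the pre-coding theorem of [3], and the theorem that a monadically dependent class with stable edge relation is monadically stable [17].

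The simplest later construction of a sparse encoding that I know is by Dreier, Gajarský and Pilipczuk [9]. It avoids the Flipper game. Their method uses Haussler's packing lemma, a lemma on near-twins, and Dvořák's theorem on induced subdivisions [11]. For general monadically stable classes it still needs the neighbourhood complexity theorem [9, Appendix A.2]. It bears only on 2⇒3. It also gives an efficient algorithm, and constant bounds for structurally bounded expansion, which we do not pursue.

### What is new

Our proof uses none of these results on monadically stable or dependent classes. Its inputs are compactness, the Kővári–Sós–Turán theorem, and four classical facts stated in §2. The proof in [4] already depends on all of them. There are three simplifications.

- **Covers from an edge count (§3).** The pairs that neighbourhoods cut out of a vertex set form a sparse graph. A short sampling argument turns this fact directly into the covers we need. This removes the neighbourhood complexity theorem and the packing arguments.
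- **A one-line recursion (§4).** One identity writes the adjacency matrix as a sum modulo 2 of definable matrices made of disjoint all-one blocks. For boundedly many of them, *every subgraph* of the incidence graph is definable, so sparsity needs no theorem on induced subdivisions.
- **One obstruction (§5).** A single proposition, proved from scratch, gives both 1⇒2 and 3⇒2.

Several ideas are borrowed. Partitions like that of Lemma 3, and their iteration, appear in [4, 7, 9]. The colouring of parts in Lemma 4 has a counterpart in [4]. The sampling is in the style of Clarkson and Shor [5], and the reweighting is Welzl's [19]. Rank is used to measure progress in [7], parity encodings appear in [6], and the last colouring step follows [4, 8]. In §5, the study of balls with finitely many types over a model comes from [12] (see also [18]), and the closing pigeonhole argument is from [4].

## 2. Definitions and classical facts

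A *ladder* of length $t$ for a formula or relation $\varphi$ consists of tuples $\bar a_1,\dots,\bar a_t,\bar b_1,\dots,\bar b_t$ with $\varphi(\bar a_i,\bar b_j)\iff i\le j$. A class is *stable* if, for each first-order formula, the ladders in its members have bounded length. It is *monadically stable* if this also holds for formulas with extra unary predicates, interpreted arbitrarily. We call these predicates *marks*. Thus 2⇒1 is trivial.

A *tree model* of $G$ is a rooted tree whose leaves are the vertices of $G$. The leaves are labelled and all have the same depth, and adjacency in $G$ depends only on the two labels and the distance in the tree. Let $\mathscr T_\ell$ be the hereditary class of graphs having a tree model of depth at most $\ell$ with at most $\ell$ labels. A class has *bounded shrubdepth* if it is contained in some $\mathscr T_\ell$.

A graph has *treedepth* at most $q$ if there is a rooted forest on its vertices in which every vertex has at most $q$ ancestors, itself included, and every edge of the graph joins a vertex to an ancestor.

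A class is *nowhere dense* if there is no $\ell\ge1$ such that its members contain, as subgraphs, arbitrarily large cliques with each edge replaced by a path of length $\ell$. Let $\nabla_r(H)$ be the maximum of $|E(J)|/|V(J)|$ over graphs $J$ such that $H$ contains a subdivision of $J$ with all paths of length at most $r$. In particular, $H$ has at most $\nabla_1(H)\,|V(H)|$ edges.

**Fact A** [16, Chapter 5]. For fixed $r$, the graphs $H$ of a nowhere dense class satisfy $\nabla_r(H)\le |V(H)|^{o(1)}$.

**Fact B** [16, Chapter 7]. For every $q$ there are an integer $r$ and a polynomial $g$ such that every graph $H$ has a colouring with at most $g(\nabla_r(H))$ colours in which any $q$ or fewer colours induce a subgraph of treedepth at most $q$.

Write $E(b)$ for the neighbourhood of $b$ in a graph $(V,E)$. The *rank* of a set $X\subseteq V$ is defined as follows. The empty set has rank $-1$, and all other sets have rank at least $0$. For $d\ge0$, the set $X$ has rank at least $d+1$ if, for some vertex $b$, both $X\cap E(b)$ and $X\setminus E(b)$ have rank at least $d$. Rank is monotone under inclusion.

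**Fact C** (Shelah; see [14, Lemma 6.7.9]). If $E$ has no ladder of length $t$, then the rank of $V$ is bounded by a function of $t$.

**Fact D** [1, 13]. Each class $\mathscr T_\ell$ is stable. (It is interpreted in marked trees of bounded depth.)

## 3. Covering a definable relation by blocks

In §§3–4, $\mathscr C$ is a fixed monadically stable class, $G=(V,E)\in\mathscr C$, and $n=|V|\ge2$.

We view a relation $R\subseteq V^2$ as a 0/1 matrix and write $\oplus$ for addition modulo 2. Put
$$R(a)=\{b:(a,b)\in R\},\qquad R(P)=\bigcup_{a\in P}R(a),\qquad R^{-1}(b)=\{a:(a,b)\in R\}.$$

A relation is *definable* if it is defined in $G$, with suitable marks, by a formula of bounded length. All bounds, including those written $n^{o(1)}$, are independent of $G$ and of the marks. They may depend on $\mathscr C$, on fixed parameters, and on the bounds in the hypotheses. Up to renaming there are finitely many formulas of a given length, so definable relations have ladders of bounded length.

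A graph $H$ is *definable* if $V(H)\subseteq V\times[s]$ for a bounded $s$, and each relation $\{(u,v):(u,i)(v,j)\in E(H)\}$ with $i,j\in[s]$ is definable.

**Lemma 2.** *Fix $r$. If all subgraphs of $H$ are definable, with common bounds, then $\nabla_r(H)\le n^{o(1)}$.*

*Proof.* For given bounds, the graphs $H$ that arise in this way from members of $\mathscr C$ form a subgraph-closed class. Since $|V(H)|\le sn$, by Fact A it suffices to show that this class is nowhere dense.

Suppose not. Then for some $\ell$ and every $t$ it contains the graph with edges $a_ib_j$ ($1\le i\le j\le t$), each replaced by a path of length $\ell$. In this graph, $\operatorname{dist}(a_i,b_j)\le\ell$ if and only if $i\le j$. Keep at least $t/s^2$ indices so that the $a_i$ all lie in one copy of $V$ and the $b_i$ all lie in one copy. This gives arbitrarily long ladders in definable relations, a contradiction. ∎

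Let $R$ be definable and $S\subseteq V$. Consider the graph on $S$ whose edges are the two-element sets of the form $R(a)\cap S$. Each of its subgraphs is definable: mark $S$, and mark one row $a$ for each edge to be kept. By Lemma 2 there is an integer $\delta=\delta_R$ with $1\le\delta\le n^{o(1)}$ such that

$$\text{for every } S\subseteq V, \text{ at most } \delta|S| \text{ two-element sets have the form } R(a)\cap S. \tag{1}$$

Call a nonempty set $P$ of rows *dominated* if $P\subseteq R^{-1}(b)$ for some column $b$.

**Lemma 3.** *If $R$ is definable, its nonzero rows can be partitioned into dominated sets so that each column lies in $R(P)$ for at most $K\le n^{o(1)}$ parts $P$.*

*Proof.* Put $\lambda=1+\frac12+\dots+\frac1n$ and $L=2\delta\lambda+1$.

*Claim. For every nonempty set $A$ of nonzero rows and every probability distribution $w$ on the columns, some dominated set $P\subseteq A$ has $w(R(P))\le L|P|/|A|$.*

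Draw columns $b_0,b_1,\dots,b_n$ independently from $w$. For $1\le i\le n$, let
$$P_i=\{a\in A:\ b_i\in R(a)\text{ and } b_1,\dots,b_{i-1}\notin R(a)\}.$$
The nonempty sets $P_i$, with the leftover rows as singletons, partition $A$ into dominated sets. This partition does not depend on $b_0$.

Fix $i$. Call a pair of indices in $\{0,\dots,i\}$ *exposed* if it equals $\{j\in\{0,\dots,i\}:b_j\in R(a)\}$ for some row $a$. Suppose that $u$ of these indices carry a value occurring only once among $b_0,\dots,b_i$. By (1), they span at most $\delta u$ exposed pairs. Any other index lies in at most one exposed pair, since that pair must contain all indices with the same value. So at most $\delta(i+1)$ pairs are exposed.

By symmetry, all pairs are equally likely to be exposed. If $b_0\in R(P_i)$, then $\{0,i\}$ is exposed. Hence
$$\mathbb E\,w(R(P_i))=\Pr[b_0\in R(P_i)]\le \frac{\delta(i+1)}{\binom{i+1}{2}}=\frac{2\delta}{i}.$$
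A row $a$ with $w(R(a))=\rho$ is left over with probability $(1-\rho)^n$, and $\rho(1-\rho)^n\le1/n$. So the sum of $w(R(P))$ over all parts has expectation at most $L$. In some outcome this sum is at most $L=\sum_P L|P|/|A|$, and one of the parts proves the claim.

Now give every column weight 1, and let $A$ be the set of nonzero rows. While $A\neq\emptyset$, apply the claim to the normalised weights, remove the resulting part $P$ from $A$, and double the weights in $R(P)$.

Each step multiplies the total weight by at most $\exp(L|P|/|A|)$. The ratios $|P|/|A|$ sum to at most $\lambda$, because
$$\frac{|P|}{|A|}\le\frac1{|A|}+\dots+\frac1{|A|-|P|+1}.$$
A column doubled $k$ times therefore satisfies $2^k\le ne^{L\lambda}$. Thus $k=O(\delta\log^2n)$. ∎

A relation is *blocky* if it is a union of nonempty rectangles $P\times C$, its *blocks*, whose row sets $P$ are pairwise disjoint and whose column sets $C$ are pairwise disjoint. The intersection of two blocky relations is blocky.

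**Lemma 4.** *Every definable relation $R$ is contained in a union of $n^{o(1)}$ definable blocky relations such that no row is nonzero in two of them, and every block has the form $P\times R(P)$ with $P$ dominated in $R$.*

*Proof.* Take the partition from Lemma 3, and for each part $P$ choose a column $b_P$ with $P\subseteq R^{-1}(b_P)$. Say that distinct parts $P,P'$ *conflict* if $R(P)\cap R(P')\ne\emptyset$. We split the parts into $n^{o(1)}$ conflict-free families. For a set $U$ of rows, we use the definable relation
$$R_U(b,b')\iff\exists a\in U\ \big(R(a,b)\wedge R(a,b')\big).$$

Draw an arc from $P$ to $P'\neq P$ if $b_P\in R(P')$. Out-degrees are less than $K$, so greedy colouring splits the parts into at most $2K$ families containing no arc. Fix one such family, with union $U$. For each of its parts $P$ we have $R^{-1}(b_P)\cap U=P$. So the columns $b_P$ are distinct, and
$$R_U(b,b_P)\iff b\in R(P).$$

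Take any $k$ parts of this family, and let them span $e$ conflicts. Form $S$ by keeping each of their columns $b_P$ independently with probability $\mu=1/(2K)$. For a conflict $P,P'$, pick $b\in R(P)\cap R(P')$. The set $R_U(b)$ contains at most $K$ of the $k$ columns. Hence $R_U(b)\cap S=\{b_P,b_{P'}\}$ with probability at least $\mu^2(1-\mu)^K\ge\mu^2/2$. Taking expectations in (1) for $R_U$, with $\delta'=\delta_{R_U}$, gives
$$e\mu^2/2\le\delta'\mu k,\qquad\text{that is,}\qquad e\le4K\delta'k.$$
So greedy colouring splits the family into at most $8K\delta'+1$ conflict-free families.

For each resulting family, $Q=\bigcup_P P\times R(P)$ is blocky. It is also definable: if $Z$ is the union of the family, then
$$Q(a,b)\iff a\in Z\ \wedge\ \exists b'\,\big(R(a,b')\wedge R_Z(b',b)\big).$$
This holds because two rows in $Z$ are related to a common column exactly when they lie in the same part. ∎

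*Remark.* Lemmas 3 and 4 use only the case $s=1$ of Lemma 2. That case also holds for monadically dependent classes: subdivide an arbitrary graph in its proof. Applied to the relation "distance at most $r$", Lemma 3 then gives these classes neighbourhood covers of overlap $n^{o(1)}$. In [10], such covers are deduced from a neighbourhood complexity theorem.

## 4. Monadic stability gives the colourings

**Lemma 5.** *Fix $d\ge-1$. Let $Q$ be a definable blocky relation whose row sets have rank at most $d$. Then $E\cap Q$ is a sum modulo 2 of $n^{o(1)}$ definable blocky relations contained in $Q$, and each row is nonzero in at most $2d+2$ of them.*

*Proof.* We use induction on $d$. If $d=-1$, then $Q$ is empty and we take the empty sum.

Let $d\ge0$. Obtain $F$ from $Q$ by keeping, in each block $P\times C$, only the columns $b$ for which $P\cap E(b)$ has rank $d$. Then $F$ is blocky. It is definable with one more mark, since each column lies in at most one block. Put
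$$R=(E\cap Q)\oplus F\ \subseteq\ Q.$$
For a column $b$ of a block $P\times C$, the set $R^{-1}(b)$ is $P\cap E(b)$ if this has rank less than $d$, and is $P\setminus E(b)$ otherwise. These two sets cannot both have rank $d$. So $R^{-1}(b)$ always has rank less than $d$.

Cover $R$ by $Q_1,\dots,Q_m$ as in Lemma 4. Every row set of $Q_i$ lies in some $R^{-1}(b)$. It therefore has rank less than $d$ and lies in a single row set of $Q$. In particular $Q_i\subseteq Q$. The $Q_i$ are disjoint, so $R=\bigoplus_i(R\cap Q_i)$, and hence
$$E\cap Q=F\oplus\bigoplus_i(F\cap Q_i)\oplus\bigoplus_i(E\cap Q_i).$$
Expand each $E\cap Q_i$ by induction. A row is nonzero in at most one $Q_i$, so it is nonzero in at most $1+1+2d$ summands. ∎

**Proof of 2⇒3.** By Fact C, the rank of $V$ is at most a constant $d$. Put $h=2d+2$. Lemma 5 with $Q=V\times V$ gives
$$E=Q_1\oplus\dots\oplus Q_N,\qquad N\le n^{o(1)}, \tag{2}$$
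where the $Q_i$ are definable and blocky, and each row is nonzero in at most $h$ of them.

*The incidence graph is sparse.* Let $H$ be the bipartite graph with $V$ on one side and a node for each block of each $Q_i$ on the other. The block $P\times C$ is adjacent to the vertices of $P\cup C$. Fix $r$. For $I\subseteq[N]$ with $1\le|I|\le r$, let $H_I$ be the subgraph induced by $V$ and the blocks of the $Q_i$ with $i\in I$.

Every subgraph of $H_I$ is definable. To see this, represent each block $P\times C$ of $Q_i$ by one marked row $a\in P$, placed in a copy of $V$ reserved for $i$. Then $C=Q_i(a)$ and $P=\{v:Q_i(v)=Q_i(a)\}$. A vertex is a row of at most one block of $Q_i$, and a column of at most one. So two more marks for each $i\in I$ specify which edges are kept. By Lemma 2, $\nabla_r(H_I)\le n^{o(1)}$, uniformly in $I$.

Every path of length at most $r$ in $H$ lies in one of the at most $N^r$ graphs $H_I$. Sorting the paths of a subdivision accordingly gives
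$$\nabla_r(H)\le \sum_I\nabla_r(H_I)\le n^{o(1)}.$$

*The colouring.* Fix $p$ and put $q=p(h+1)$. By Fact B, $H$ has a colouring $c$ with $n^{o(1)}$ colours in which any $q$ or fewer colours induce treedepth at most $q$. Colour each $v\in V$ by the set
$$\{c(v)\}\cup\{c(\beta): v\text{ is a row of the block }\beta\}.$$
This set has at most $h+1$ elements, so $n^{o(1)}$ colours are used.

Let $X$ be a union of at most $p$ colour classes. Let $H'$ be the subgraph of $H$ induced by $X$ and the blocks having a row in $X$. It uses at most $q$ colours of $c$, so it has treedepth at most $q$. Fix a forest witnessing this. By (2), vertices $u,v\in X$ are adjacent in $G$ exactly when an odd number of blocks of $H'$ have $u$ as a row and $v$ as a column.

*The tree model.* Label $v\in X$ by a word with one letter for each ancestor $z$ of $v$, from the root down to $v$. If $z$ is a block, the letter records whether $v$ is a row of $z$ and whether it is a column of $z$. If $z\in X$, the letter records whether $vz\in E$. There are fewer than $6^{q+1}$ labels.

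Let distinct $u,v\in X$ have exactly $j$ common ancestors. Their labels and $j$ determine whether $uv\in E$:

- If one label has length $j$, that vertex is an ancestor of the other. The $j$th letter of the other label gives the answer.
- Otherwise $u$ and $v$ are incomparable, so every block adjacent to both is a common ancestor. The first $j$ letters of the two labels give the parity.

Add a common root above the forest, at depth $0$. Hang from each $v\in X$ a new path ending at depth $q+1$, and let its end represent $v$. Delete the nodes with no such end among their descendants. The leaves representing $u$ and $v$ are at distance $2(q+1-j)$, so this is a tree model of $G[X]$. We may therefore take $\mathscr D_p=\mathscr T_{6^{q+1}}$, which is independent of $G$ and $\varepsilon$. ∎

## 5. The remaining implications

**Proposition 6.** *Let $\mathscr C$ be hereditary and not monadically stable. Then there are a formula $\varphi$ without marks and an integer $s$ such that, for every $m$, some $G\in\mathscr C$ has vertex sets $W_{ij}$ ($i,j\in[m]$) of size at most $s$ with the following property. Whenever $I,J\subseteq[m]$ and $|I|=|J|=t$, the formula $\varphi$ has a ladder of length $t$ in some induced subgraph of $G\big[\bigcup_{i\in I,\,j\in J}W_{ij}\big]$.*

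**Proof of 1⇒2 and 3⇒2 from the proposition.** Suppose that $\mathscr C$ is not monadically stable. Taking $I=J=[m]$ shows that $\mathscr C$ is not stable.

Suppose also that 3 holds, with $\mathscr D_s\subseteq\mathscr T_\ell$. By heredity we may assume that $V(G)=\bigcup W_{ij}$, so $G$ has at most $sm^2$ vertices. Colour $G$ as in 3 with $p=s$, and assign to $(i,j)$ the set of colours on $W_{ij}$. There are $m^{o(1)}$ such sets, so one of them is assigned to $m^{2-o(1)}$ pairs.

By the Kővári–Sós–Turán theorem [15], a subset of $[m]^2$ containing no product $I\times J$ with $|I|=|J|=t$ has size $O_t(m^{2-1/t})$. So for every $t$ and all large $m$, some such product uses at most $s$ colours in total. Then $\varphi$ has arbitrarily long ladders in $\mathscr T_\ell$, contradicting Fact D. ∎

**Proof of Proposition 6.** If $E$ has arbitrarily long ladders $(a_i),(b_i)$ in $\mathscr C$, take $\varphi=E$ and $W_{ij}=\{a_i,b_i\}$. So assume that its ladders have bounded length. We identify truth values with $0$ and $1$.

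Some formula with marks has arbitrarily long ladders $(\bar a_i),(\bar b_i)$. Concatenate $\bar a_i$ with $\bar b_i$ and apply compactness. This gives a countable marked graph $M$, a formula $\psi$, and tuples $\bar c_1,\bar c_2,\ldots$ in $M$ with
$$\psi(\bar c_i,\bar c_j)\iff i\le j,$$
where $M$ satisfies every sentence true in all marked members of $\mathscr C$. In particular, $E$ has no infinite ladder in $M$. By heredity, every finite induced subgraph of $M$ lies in $\mathscr C$.

Let $\mathbb M$ be a monster model extending $M$. That is, $\mathbb M$ is an elementary extension that realises all types over countable sets, and in which tuples with the same type over $M$ are conjugate under an automorphism fixing $M$ pointwise. The *trace* of $u\in\mathbb M$ is the function $\tau(u)=E(u,\cdot)\in\{0,1\}^M$.

**Step 1: predicting edges from traces.** There is a symmetric relation $E^*$ on $\mathbb M$ such that:

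(a) $E^*(u,v)$ depends only on $\tau(u)$ and $\tau(v)$, and equals $E(u,v)$ if $u$ or $v$ lies in $M$.

(b) For each $u$ there is a finite set $S_u\subseteq M$ such that $E^*(u,v)$, as a function of $v$, depends only on the neighbours of $v$ in $S_u$.

This is the classical definability and symmetry of stable types. We include the double-limit proof (compare [2]).

Let $\Omega$ be the closure of $\tau(M)$ in the compact metrisable space $\{0,1\}^M$. By elementarity it contains all traces. Let $\xi,\zeta\in\Omega$, and take $a_i,b_j\in M$ with $\tau(a_i)\to\xi$ and $\tau(b_j)\to\zeta$. Then $E(a_i,b_j)=\zeta(a_i)$ when $j$ is large relative to $i$, and $E(a_i,b_j)=\xi(b_j)$ when $i$ is large relative to $j$.

Suppose that $\zeta(a_i)=\gamma$ for infinitely many $i$, and $\xi(b_j)\neq\gamma$ for infinitely many $j$. Choose such indices $i_1,j_1,i_2,j_2,\ldots$ in turn, each large enough. Then $E(a_{i_k},b_{j_l})=\gamma$ if and only if $k\le l$. For either value of $\gamma$ this yields an infinite ladder, which is impossible.

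So the sequences $\zeta(a_i)$ and $\xi(b_j)$ are eventually constant, with a common value $e(\xi,\zeta)$. The first does not involve $(b_j)$ and the second does not involve $(a_i)$. Hence $e$ is well defined and symmetric, and $e(\tau(a),\zeta)=\zeta(a)$ for $a\in M$.

Since $\xi(b_j)\to e(\xi,\zeta)$ whenever $\tau(b_j)\to\zeta$, the point $\zeta$ has an open neighbourhood $O$ in $\Omega$ with $\xi(b)=e(\xi,\zeta)$ for all $b\in M$ with $\tau(b)\in O$. Then $e(\xi,\cdot)$ is constant on $O$. By compactness of $\Omega$, the function $e(\xi,\cdot)$ depends on finitely many coordinates. Thus $E^*(u,v)=e(\tau(u),\tau(v))$ satisfies (a) and (b).

Let $D=E\oplus E^*$ be the graph of wrong predictions, with loops allowed. Let $B_r(a)$ be the ball of radius $r$ around $a$ in $D$. By (a), every vertex of $M$ is isolated in $D$. We also have:

(c) If $B_{r-1}(a)$ has finitely many traces, there are a finite set $S\subseteq M$ and a Boolean combination $\theta(x,y)$ of the formulas $E(x,z)$ and $E(y,z)$, $z\in S$, such that $\theta(u,v)=E^*(u,v)$ for all $u\in B_{r-1}(a)$ and $v\in\mathbb M$.

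Indeed, let $S$ distinguish these traces and contain $S_u$ for one $u$ of each trace. In this situation put $\eta=E\oplus\theta$, viewed as a directed graph. Then $B_r(a)$ is the set of vertices reachable from $a$ in at most $r$ steps of $\eta$. So it is defined by a formula with parameters in $S\cup\{a\}$.

**Step 2: some ball has infinitely many traces.** Suppose not. Fix a nonprincipal ultrafilter on the indices $i$. Let $\bar a$ satisfy the formulas with parameters in $M$ that hold of $\bar c_i$ for almost all $i$. Choose $\bar a'$ in the same way, allowing parameters in $M\cup\bar a$. For every $i$ we have $\psi(\bar c_i,\bar a)$ and $\neg\psi(\bar a,\bar c_i)$. Hence
$$\psi(\bar a',\bar a)\wedge\neg\psi(\bar a,\bar a'). \tag{3}$$

Let $C$ be the union of the $D$-components of the entries of $\bar a$ outside $M$. Define $C'$ likewise for $\bar a'$. A ball around an entry of $\bar a$ outside $M$ misses $M$, so it contains no entry of any $\bar c_i$. By (c) it is defined over $M\cup\bar a$, so it contains no entry of $\bar a'$ either. Thus $C\cap C'=\emptyset$.

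The tuples $\bar a$ and $\bar a'$ have the same type over $M$, so some automorphism $\sigma$ fixes $M$ pointwise and sends $\bar a$ to $\bar a'$. It preserves traces, hence $E^*$ and $D$, and so it maps $C$ onto $C'$.

Consider the permutation that equals $\sigma$ on $C$, equals $\sigma^{-1}$ on $C'$, and is the identity elsewhere. It preserves marks and traces. It preserves $D$, because $C$ and $C'$ are unions of components. So it preserves $E=D\oplus E^*$ and is an automorphism. It exchanges $\bar a$ and $\bar a'$, contradicting (3).

**Step 3: building the sets $W_{ij}$.** Choose a ball $B_r(a)$ with infinitely many traces and with $r$ minimal. Then $r\ge1$, the ball misses $M$, and (c) provides $S$, $\theta$ and $\eta$.

Let $Z_1$ be the set of vertices at $D$-distance exactly $r$ from $a$. It has infinitely many traces. Given such a set $Z_j$, choose $b_j\in M$ with both a neighbour and a non-neighbour in $Z_j$. This splits $Z_j$ into two sides. Let $Z_{j+1}$ be a side with infinitely many traces, and pick $v_j$ from the other side. After passing to a subsequence, there is $\gamma\in\{0,1\}$ with
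$$E(v_j,b_j)=\gamma,\qquad E(v_l,b_j)\ne\gamma\quad\text{for } l>j. \tag{4}$$
Let $P_j$ be the vertex set of a $D$-path of length $r$ from $a$ to $v_j$.

Given $m$, put
$$T=P_1\cup\dots\cup P_m,\qquad Y=S\cup\{b_1,\dots,b_m\}\cup\bigcup_{u\in T}S_u.$$
By elementarity, choose copies $T^i=\{u^i:u\in T\}\subseteq M$ for $i=1,\dots,m$ in turn, so that $T^i$ has the same quantifier-free type as $T$ over $Y\cup T^1\cup\dots\cup T^{i-1}$. As $T$ misses $M$, the copies are disjoint from each other and from $Y$. Let $G\in\mathscr C$ be the graph induced on $Y\cup T^1\cup\dots\cup T^m$.

For $u,v\in T$ and $k<i$, the choice of $T^i$, then (a), then (b) give
$$E(u^i,v^k)=E(u,v^k)=E^*(u,v^k)=E^*(u,v).$$
By symmetry of $E$ and $E^*$, the outer equality holds whenever $k\ne i$. If also $u\in B_{r-1}(a)$, then $\theta(u^i,v^k)=\theta(u,v)=E^*(u,v)$ for all $i,k$. For such $u$ we obtain
$$\eta(u^i,v^i)=D(u,v),\qquad \eta(u^i,v^k)=0\ \ (k\neq i),\qquad \eta(u^i,y)=D(u,y)=0\ \ (y\in Y).$$
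So the $\eta$-walks of length at most $r$ from $a^i$ in $G$ are exactly the copies in $T^i$ of the $D$-walks of length at most $r$ from $a$ within $T$.

Put $W_{ij}=S\cup\{b_j\}\cup\{u^i:u\in P_j\}$ and $s=|S|+r+2$. Let $\varphi(x;y,\bar z)$ say:

> some vertex $v$ at $\eta$-distance exactly $r$ from $x$ has $E(v,y)=\gamma$.

Here $\bar z$ stands for the parameters $S$ of the quantifier-free formula $\eta$. Neither $\varphi$ nor $s$ depends on $m$.

Given $I=\{i_1<\dots<i_t\}$ and $J=\{j_1<\dots<j_t\}$, consider the subgraph induced by $\bigcup_{k\le l}W_{i_kj_l}$. In it, the vertices at $\eta$-distance exactly $r$ from $a^{i_k}$ are the vertices $v_{j_l}^{i_k}$ with $l\ge k$. Copying preserves adjacency to the $b_j$. So by (4), the formula $\varphi(a^{i_k};b_{j_l},S)$ holds in this subgraph if and only if $k\le l$. This is the required ladder. ∎

This completes the proof of Theorem 1.
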